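\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}

\title{Electroweak Baryogenesis with Charginos\\
Beyond the Quasi-Classical Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the CP-violating transport of charginos through a bubble wall
can be treated without expanding in gradients, Higgs insertions or thermal
widths. For given thermal self-energies we derive a transport equation which,
at first order in the wall velocity, is exact in all three. We then present
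dispersion relations for the separate wino and higgsino components; their
average is the known quasi-classical relation. The sources are obtained in
closed form, at any wall velocity, for a thick wall with arbitrary mixing and
for weak mixing with arbitrary wall thickness. For thick walls and constant
widths the ratio of the higgsino source to its relaxation rate obeys a bound
which holds to all orders in the Higgs fields, does not contain the widths,
and is attained at the resonance. In the usual diffusion model this gives an
upper limit on the baryon asymmetry.
\end{abstract}

\section{Introduction}

The universe contains baryons and almost no antibaryons. The ratio of baryon
number to entropy, $\eta_B\simeq 8.7\times10^{-11}$, is well measured, and its
explanation is a task for particle physics. Sakharov \cite{sak} identified what
is needed: (i) processes changing baryon number, (ii) violation of C and CP,
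and (iii) a period out of equilibrium. At the electroweak scale sphalerons take
care of the first condition \cite{krs}. The other two call for an extension of
the Standard Model with new phases and with a first-order phase transition (PT).

The charginos of the minimal supersymmetric model (MSSM) and of its singlet
extension (NMSSM) are the classic example of such new CP violation. Collider
searches and electric dipole moments now restrict these models severely. To
turn such restrictions into statements about baryogenesis one has to know how
much asymmetry a given bubble wall produces. Here the available methods can
differ by orders of magnitude (see \cite{rev} for a review).

In the quasi-classical method the wall shifts the dispersion relations of
particles and antiparticles at first order in gradients \cite{cjk,hs,kpsw}.
Schmidt \cite{sch} presented the chargino asymmetry obtained in this way. He
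stressed that the source antisymmetric in the two Higgs fields, proportional
to $(\tan\beta)'$, is then absent, although other methods find it. The method
has since been extended to collisional sources \cite{psw}, fast walls \cite{ck}
and thermal self-energies \cite{kai,emt}. Its most recent multi-flavor version
\cite{emt} expands in gradients, takes narrow widths and drops the coherence
between flavors.

An expansion in Higgs insertions \cite{hn,rio,rs,lcr}, on the other hand, gives
an antisymmetric source. In its local form it grows like the inverse width at
the resonance $|M_2|=|\mu|$, and its existence has been disputed
\cite{kai,pvw}. Carena et al.\ \cite{car} resummed the insertions in the
chargino currents, at first order in gradients and for equal widths, and
estimated the source as width times density. Flavor oscillations were included
for charginos with a phenomenological damping \cite{kpss}, and for scalars with
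collision integrals \cite{clt}, again in a gradient expansion. Closest to our
work is that of Ning \cite{ning}. There the mixing of two scalars, or of the
two chiralities of one Dirac fermion, is resummed with thermal self-energies,
and the continuity equation is evaluated up to second order in gradients.

In the following we describe the plasma by thermal self-energies as in
\cite{pvw,ning}, but treat the full chargino system and do not expand in
spatial gradients. The tool is the scattering theory of charge pumps
\cite{pump} with local reservoirs \cite{probe}, known from mesoscopic physics,
which we combine with CPT. The results are the transport equation
(\ref{net}), the dispersion relations (\ref{disp}), the sources
(\ref{source}) and (\ref{thin}), and the bounds (\ref{bound}) and
(\ref{etabound}). We take the wall as given and do not discuss the origin of
the PT.

\section{Charginos in the Hot Plasma and the Transport Equation}

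We work in the plasma frame, where the wall profile depends on $z-v_wt$ and
the symmetric phase lies at large $z$. The chargino mass matrix is
\be\label{M}
M=\begin{pmatrix} M_2 & g_2H_2^{0*}\\ g_2H_1^{0*} & \mu+\lambda S\end{pmatrix},
\qquad \Delta=\det M ,
\ee
with $\lambda=0$ in the MSSM. Let $\psi_1,\dots,\psi_4$ be the two-component
fields $\tilde W^+$, $\overline{\tilde W^-}$, $\tilde h_2^+$,
$\overline{\tilde h_1^-}$, with chiralities $\epsilon_j=(-1)^j$ and projectors
$P_j$. The Dirac Hamiltonian is $\epsilon\,\vec\sigma\cdot\vec p+\cM$. The
hermitian matrix $\cM$ links the four fields in a ring; its only nonzero
entries are (indices mod 4)
\be\label{ring}
\cM_{j+1,j}=\cM_{j,j+1}^*=t_j,\qquad
(t_1,t_2,t_3,t_4)=(M_2,\;g_2H_2^0,\;\mu+\lambda S,\;g_2H_1^0).
\ee

The plasma enters through two assumptions. (i) Each field has a retarded
self-energy $\Sigma_j$ which is invariant under translations, rotations and
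CPT. We write
\be\label{d}
d_j=\omega-\epsilon_j\,\vec\sigma\cdot\vec p-\Sigma_j(\omega,\vec p),\qquad
\gamma_j=\frac{d_j-d_j^\dagger}{2i}>0,\qquad
d_j(-\omega,-\vec p)=-d_j(\omega,\vec p)^\dagger .
\ee
This allows for thermal masses and for chiral, momentum-dependent widths. By
``constant widths'' we mean the special case $\Sigma_{1,2}=-i\gamma_W$,
$\Sigma_{3,4}=-i\gamma_h$. (ii) The plasma refills the field $j$ with the Fermi
distribution $F_j=f(\omega-\xi_j)$, where $\xi_j(x)$ is a small local chemical
potential, to be determined below.

We read $\omega=i\partial_t$ and $\vec p=-i\nabla$ as operators, symmetrically
ordered in $F$. The Kadanoff--Baym equations are then linear. Their solution
for the retarded propagator and for
$\rho(x,y)=\langle\psi^\dagger(y)\psi(x)\rangle$ is
\be\label{kb}
G=(d-\cM)^{-1},\qquad \rho=2\,G\gamma^{1/2}F\gamma^{1/2}G^\dagger .
\ee
For constant widths we subtract from $(d-\cM)\rho=2\gamma FG^\dagger$ its
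adjoint and go to coincident points. The current of the field $j$ then obeys
\be\label{cont}
\partial_\mu J_j^\mu=-i\tr P_j[\cM,\rho]-R_j,\qquad
R_j=2\gamma_j\tr P_j\,(\rho-iGF+iFG^\dagger).
\ee
The collision term $R_j$ is the net rate at which the charge $j$ is handed to
the plasma. Elastic collisions return this charge. Hence $R_j$ has to equal the
rate at which inelastic reactions remove it, and this condition is the
transport equation for the $\xi_j$.

Since $G-G^\dagger=-2iG\gamma G^\dagger=-2iG^\dagger\gamma G$, the operator
\be\label{U}
U=1-2i\tau,\qquad \tau=\gamma^{1/2}G\gamma^{1/2}
\ee
is unitary. Multiplying out, one finds
\be\label{R}
R_j(x)=\tr P_j\,\big(UFU^\dagger-F\big)(x,x)
      =\tr P_j\,\big([U,F]\,U^\dagger\big)(x,x).
\ee
For the general self-energies (\ref{d}) the same steps give additional
commutators with translation-invariant operators. Their traces at coincident
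points are divergences, which we include in $J_j^\mu$, so that (\ref{R}) remains
valid. It holds for every profile and every $v_w$.

For a wall at rest and $\xi_j=0$ the commutator vanishes. To first order in
$v_w$ and in the $\xi_j$ we have $F=f-f'\xi$ and
$[U,f(i\partial_t)]=-if'\dot U$, and therefore
\be\label{lin}
[U,F]\,U^\dagger=(-f')\,\big(i\dot U+[U,\xi]\big)U^\dagger
=(-f')\,\big(2\dot\tau-2i[\tau,\xi]\big)\big(1+2i\tau^\dagger\big).
\ee
Here $\tau$ may be taken for the wall at rest. At fixed $\omega$ and parallel
momentum $\vec p_\parallel$ it has a kernel $\tau_{jn}(z,z')$, which is a
matrix in spin, and $\dot\tau=-v_w(\partial_z+\partial_{z'})\tau$. No expansion
in $z$-derivatives has been made.

Now we use CPT. Let $\vec e$ be a unit vector in the plane of the wall,
perpendicular to $\vec p_\parallel$. The matrix
$\Theta=\epsilon\,\vec\sigma\cdot\vec e$ anticommutes with
$\vec\sigma\cdot\vec p$ and with $\cM(z)$. With (\ref{d}) this gives
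\be\label{cpt}
\tau(-\omega)=-\Theta\,\tau(\omega)^\dagger\,\Theta .
\ee
We take the real part of the diagonal element of (\ref{lin}). The term
$2\re\tr\dot\tau_{jj}(z,z)$ is odd in $\omega$ by (\ref{cpt}) and drops out
because $f'$ is even. The term $[\tau,\xi]$ has no diagonal element. There
remains
\be\label{net}
R_j(z)=-\sum_n\int dz'\,\Big\{\cC_{jn}(z,z')\big[\xi_j(z)-\xi_n(z')\big]
+\cB_{jn}(z,z')\Big\}
\ee
with
\be\label{CB}
\begin{pmatrix}\cC_{jn}\\ \cB_{jn}\end{pmatrix}(z,z')
=4\int\frac{d\omega\,d^2p_\parallel}{(2\pi)^3}\,(-f')
\begin{pmatrix}\tr\,\tau_{jn}(z,z')\,\tau_{jn}(z,z')^\dagger\\[2pt]
\im\tr\,\dot\tau_{jn}(z,z')\,\tau_{jn}(z,z')^\dagger\end{pmatrix}.
\ee
Under the exchange $(j,z)\leftrightarrow(n,z')$ the kernel $\cC\geq0$ is
symmetric and $\cB$ is antisymmetric, again by (\ref{cpt}).

Equation (\ref{net}) takes the place of the quasi-classical Boltzmann equation.
Diffusion and relaxation are contained in $\cC$, and all CP-violating sources
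in $\cB$. Within our two assumptions it is exact in the wall thickness, the
mixing and the widths, and it needs no truncation in moments. The derivation
applies to any number of Dirac fermions. For constant widths the only input is
the Green function of an ordinary first-order differential equation in $z$.

Two remarks relate this to earlier work. For a thick wall the divergence in
(\ref{cont}) is of second order in gradients. At lower orders the mass term and
the collision term must therefore cancel, as found in \cite{pvw,ning}. This
does not make $R_j$ vanish, and it is $R_j$ which drives the chemical
potentials. Secondly, $R_j$ is not simply width times density as in \cite{car}:
the gain term in (\ref{cont}) also has a part of first order in gradients.

\section{CP-Violating Dispersion Relations and Sources}

In explicit formulas we take constant $M_2$ and $\mu$, $\lambda=0$, and real
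Higgs fields $u_i=g_2H_i^0\geq0$, with $u_1=u\cos\beta$, $u_2=u\sin\beta$. We
abbreviate
\be\label{abbr}
J=\im(M_2\mu),\quad w_\pm=u_1\dot u_2\pm u_2\dot u_1,\quad
A_L=M_2u_2+\mu^*u_1,\quad A_R=M_2^*u_1+\mu u_2 .
\ee
Thus $w_-=u^2\dot\beta$ and $\Delta=M_2\mu-u_1u_2$, and $|\Delta|$ is the
product of the two chargino masses.

Let us first see what becomes of the dispersion relation. A propagating mode
$\phi$ contributes to $G_{jn}(z,z')$ a term proportional to
$\phi_j(z)\phi_n^*(z')$. The kernel $\cB$ measures the rate of change of the
phase, which for this term is $-v_w[k_j(z)-k_n(z')]$ with
$k_j=\partial_z\arg\phi_j$. Thus each component enters with its own wave
number. These are unchanged by any rephasing of the mass eigenvectors, so no
choice between canonical and kinetic momentum arises.

We compute the $k_j$ to first order in gradients, for $\Sigma_j=0$ and a
nondegenerate mass $m$. A boost along the wall removes $\vec p_\parallel$ and
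leaves the $k_j$ unchanged. With
$\tilde\omega=(\omega^2-p_\parallel^2)^{1/2}$ and spin $s=\pm1$, the vectors
$\phi_L=(\phi_1,\phi_3)$ and $\phi_R=(\phi_2,\phi_4)$ obey
\be\label{dirac}
(\tilde\omega-is\partial_z)\phi_L=M^\dagger\phi_R,\qquad
(\tilde\omega+is\partial_z)\phi_R=M\phi_L .
\ee
Let $l=(l_W,l_h)$ and $r=(r_W,r_h)$ be unit vectors with $Ml=mr$,
$M^\dagger r=ml$, and let $p^2=\tilde\omega^2-m^2$. At leading order $\phi_L$
and $\phi_R$ are $(\tilde\omega-sp)^{1/2}\,l$ and $(\tilde\omega+sp)^{1/2}\,r$
times a common factor. Their mean wave numbers
$k_{L,R}=\im\phi_{L,R}^\dagger\phi_{L,R}'/|\phi_{L,R}|^2$ therefore differ by
\be
k_R-k_L=\im(r^\dagger r'-l^\dagger l')=\im(r^\dagger M'l)/m\equiv\theta' .
\ee
Contracting (\ref{dirac}) with $\phi^\dagger$ and taking the real part gives,
at first order, $(\tilde\omega-sp)(k_L-p)=(\tilde\omega+sp)(k_R-p)$. Finally,
the relative phases inside $l$ and $r$ are, up to $\pi$, those of
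$(M^\dagger M)_{21}=A_L$ and $(MM^\dagger)_{21}=A_R$. With
$\delta_{L,R}=\arg A_{L,R}$ we obtain
\be\label{disp}
\begin{aligned}
k_1&=k_L-|l_h|^2\delta_L', & k_3&=k_L+|l_W|^2\delta_L', &
k_L&=p-\tfrac12(s\tilde\omega/p+1)\,\theta',\\
k_2&=k_R-|r_h|^2\delta_R', & k_4&=k_R+|r_W|^2\delta_R', &
k_R&=p-\tfrac12(s\tilde\omega/p-1)\,\theta',
\end{aligned}
\ee
where $\delta_{L,R}'=Ju^2\beta'/|A_{L,R}|^2$. In the average with weights
$|\phi_j|^2$ the $\delta'$ terms cancel:
\be\label{kin}
\bar k=p-\frac{s\,m^2\theta'}{2\tilde\omega p},\qquad\text{i.e.}\qquad
\tilde\omega=(\bar k^2+m^2)^{1/2}+\frac{s\,m^2\theta'}{2(\bar k^2+m^2)} .
\ee
This is the relation for the kinetic momentum in \cite{cjk,kpsw,sch}, in which
$\theta'\propto J(u_1u_2)'$. The antisymmetric source is lost in this average.
It resides in the differences $k_3-k_1=\delta_L'$ and $k_4-k_2=\delta_R'$, and
these matter whenever the plasma can tell a wino from a higgsino.

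We now evaluate the sources in two cases, with no WKB approximation.

\medskip
(I) Let the wall thickness $L_w$ be large compared to the damping length and to
$1/T$, with arbitrary mixing. Then (\ref{lin}) is the first term of a
derivative expansion and holds for any $v_w$. At this order $\cM$ can be taken
constant in space, $\vec\sigma\cdot\vec p$ becomes $q=\pm|\vec p|$, and the
$d_j$ are numbers. The ring is inverted by $G_{jn}=N_{jn}/\cD$ with
\be\label{cof}
\begin{gathered}
\cD=d_1d_2d_3d_4-\sum_j|t_j|^2d_{j+2}d_{j+3}+|\Delta|^2,\\
N_{21}=t_1\,(d_3d_4-|t_3|^2)+(t_2t_3t_4)^*,\qquad
N_{31}=t_1t_2\,d_4+(t_3t_4)^*d_2 .
\end{gathered}
\ee
The other off-diagonal elements follow by cyclic permutation, and $N_{nj}$
follows from $N_{jn}$ by conjugating all $t$'s. We insert this in (\ref{CB})
and use the symmetry of $\cC$ and the antisymmetry of $\cB$. The time
derivative of $\arg\cD$ then appears multiplied by
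$\sum_n(|\tau_{jn}|^2-|\tau_{nj}|^2)$, which vanishes by unitarity. Hence
\be\label{local}
R_j=-\sum_{n\neq j}\ \sum_{q=\pm|\vec p|}\int\frac{d^4p}{(2\pi)^4}\,(-f')\,
\frac{4\gamma_j\gamma_n}{|\cD|^2}\,\big[C_{jn}(\xi_j-\xi_n)+B_{jn}\big],
\ee
where $2C_{jn}=|N_{jn}|^2+|N_{nj}|^2$ and
$2B_{jn}=\im(N_{jn}^*\dot N_{jn}-N_{nj}^*\dot N_{nj})$. Each cofactor has the
form $N_{jn}=\alpha_1e_1+\alpha_2e_2$, where the $\alpha_a$ contain only the
$t$'s and the $e_a$ only the $d$'s. Since
$N_{nj}=\alpha_1^*e_1+\alpha_2^*e_2$,
\be\label{BC}
C_{jn}=\sum_{a,b}\re(e_a^*e_b)\,\re(\alpha_a^*\alpha_b),\qquad
B_{jn}=\sum_{a,b}\re(e_a^*e_b)\,\im(\alpha_a^*\dot\alpha_b).
\ee
These formulas give all four sources and all relaxation rates. They include
the NMSSM with a varying singlet and with phases that change in the wall. As a
check, take a single mass $t_1=me^{i\theta}$ with constant $\dot\theta$ and
$t_2=t_4=0$. Then $B_{21}=\dot\theta\,C_{21}$, and $R_2$ vanishes at
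$\xi_1-\xi_2=\dot\theta$. This is required by the exact rephasing of $\psi_2$
used in spontaneous baryogenesis \cite{ckn}.

In the case (\ref{abbr}) we have
\be\label{Nmssm}
\begin{aligned}
N_{31}&=M_2u_2\,d_4+\mu^*u_1\,d_2, & N_{41}&=u_1\,d_2d_3+u_2\Delta,\\
N_{42}&=\mu u_2\,d_1+M_2^*u_1\,d_3, & N_{32}&=u_2\,d_1d_4+u_1\Delta^*,
\end{aligned}
\ee
and with $\im(\Delta^*\dot\Delta)=Jw_+$ eq.\ (\ref{BC}) gives
\be\label{Blist}
\begin{aligned}
B_{31}&=Jw_-\re(d_2d_4^*), & B_{41}&=J\,[w_-\re(d_2d_3)+u_2^2w_+],\\
B_{42}&=Jw_-\re(d_1d_3^*), & B_{32}&=J\,[w_-\re(d_1d_4)-u_1^2w_+],\\
B_{21}&=-Jw_+\re(d_3d_4-|\mu|^2), & B_{43}&=-Jw_+\re(d_1d_2-|M_2|^2).
\end{aligned}
\ee
The symmetric higgsino combination of \cite{sch} is fed by $R_3-R_4$, the
antisymmetric one by $R_3+R_4$. Consider the latter for constant widths, with
$\xi_3=\xi_4=\xi$ and $\xi_1=\xi_2=0$. Putting $\omega_\pm=\omega\pm q$, we have
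$d_{1,2}=\omega_\pm+i\gamma_W$ and $d_{3,4}=\omega_\pm+i\gamma_h$. The four
real parts multiplying $w_-$ add up to $(\omega_++\omega_-)^2=4\omega^2$, and
we find $R_3+R_4=S_h-\Gamma\xi$ with
\be\label{source}
S_h=-J\int d\Pi\,\big[4\omega^2w_-+(u_2^2-u_1^2)\,w_+\big],\qquad
\Gamma=\int d\Pi\,Z .
\ee
Both integrals contain the same positive measure
\be
\int d\Pi=\sum_{q=\pm|\vec p|}\int\frac{d^4p}{(2\pi)^4}\,(-f')\,
\frac{4\gamma_W\gamma_h}{|\cD|^2},
\ee
and $Z=C_{31}+C_{32}+C_{41}+C_{42}$ is
\be\label{Z}
\begin{aligned}
Z={}&\omega_-^2|A_L|^2+\omega_+^2|A_R|^2+u_1^2|d_2d_3|^2+u_2^2|d_1d_4|^2
+u^2|\Delta|^2+4u_1u_2\,\omega_+\omega_-\re\Delta\\
&+4u_1^2u_2^2\gamma_W\gamma_h+u^2\big(|M_2|^2\gamma_h^2+|\mu|^2\gamma_W^2\big).
\end{aligned}
\ee
These expressions hold to all orders in the Higgs fields and for any masses and
widths. No subtraction is needed: $\cD$ has no real zeros, it grows like
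$|\vec p|^4$, and $f'$ cuts off the energy. The two field structures in $S_h$
are known from the currents of \cite{car}. For small $u$ and small widths the
first one has the resonance of \cite{rio,lcr}. For well separated masses $S_h$
is of first order in the widths, and so it is not seen in a calculation at
zeroth order in the plasma couplings.

\medskip
(II) Now let the mixing be weak, with arbitrary $L_w$ and $v_w$ and constant
widths. We ask for the total charge $\cN=\int dz\,(R_3+R_4)$ produced per unit
time and area at $\xi_j=0$. Let $P_h=P_3+P_4$, and let $\Tr$ be the space-time
trace per unit time and area. Cyclic reordering under $\Tr$ only adds surface
terms, which vanish by (\ref{cpt}) in the equilibrium regions far from the
wall. From (\ref{R}) and unitarity,
\be
\cN=\Tr f\,(U^\dagger P_hU-P_h)
=4\Tr\big(\tau_{hW}f\,\tau_{hW}^\dagger-\tau_{Wh}f\,\tau_{Wh}^\dagger\big).
\ee
At lowest order $\tau_{hW}=(\gamma_h\gamma_W)^{1/2}G_hVG_W$, where $G_h$, $G_W$
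are the unmixed propagators and $V_{32}=u_2$, $V_{41}=u_1$. The Fourier
component $\tilde V(k)$ of the wall transfers the momentum $k$ and the energy
$v_wk$. In terms of the spectral functions $\cA=2G\gamma G^\dagger$,
\be
\cN=\int\frac{dk}{2\pi}\int\frac{d^4p}{(2\pi)^4}\,
\big[f(\omega)-f(\omega+v_wk)\big]\,
\tr\big[\cA_h(p+k)\,\tilde V\cA_W(p)\,\tilde V^\dagger\big].
\ee
The first bracket is odd under $(p,k)\to(-p,-k)$, so only the odd part of the
trace contributes. The terms with $|\tilde u_i|^2$ are even by CPT. The others
contain $(\cA_W)_{21}=M_2a_W$ and $(\cA_h)_{43}=\mu a_h$, where
$a=-2\im(\kappa^2-\vec p^{\,2})^{-1}$ at the respective momentum and
\be
\kappa_W^2=(\omega+i\gamma_W)^2-|M_2|^2,\qquad
\kappa_h^2=(\omega+v_wk+i\gamma_h)^2-|\mu|^2,\qquad \im\kappa>0 .
\ee
They add up to $4a_Wa_h\re(M_2\mu\,\tilde u_1^*\tilde u_2)$, with the odd part
$-4Ja_Wa_h\im(\tilde u_1^*\tilde u_2)$. In position space
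$a(r)=e^{-r\im\kappa}\sin(r\re\kappa)/2\pi r$. The integral
$Y=\int d^3p\,a_Wa_h/(2\pi)^3$ thus reduces to
$\int_0^\infty dr\,e^{-br}\sin(cr)/r=\arctan(c/b)$, and we arrive at
\be\label{thin}
\begin{gathered}
\cN=-4J\int\frac{dk}{2\pi}\,\im\big(\tilde u_1^*\tilde u_2\big)
\int\frac{d\omega}{2\pi}\,\big[f(\omega)-f(\omega+v_wk)\big]\,Y,\\
Y=\frac1{4\pi k}\sum_\pm\Big[\arctan\frac{k\pm\kappa_-}{b}
-\arctan\frac{k\pm\kappa_+}{b}\Big],
\end{gathered}
\ee
with $\kappa_\pm=\re(\kappa_h\pm\kappa_W)$, $b=\im(\kappa_h+\kappa_W)$ and
$\tilde u_i=\int dz\,e^{-ikz}u_i'/ik$.

For a thick wall one can put $k=0$ in $Y$ and expand the Fermi functions. With
$a=4\omega\gamma/|\kappa^2-\vec p^{\,2}|^2$ this reproduces the $u^2$ term of
$\int dz\,S_h$, a check on both calculations. At the resonance and for small
widths one then has $Y\simeq1/2\pi b$, the familiar pinch singularity. But for
$k>0$ each of the two sums of arctangents lies between $0$ and $\pi$, and so
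$|Y|\leq1/4|k|$ for all widths. The growth with the inverse width thus stops
when the damping length reaches the thickness of the wall.

\section{Baryogenesis}

For the last step we use the standard diffusion model \cite{hn,lcr} for slow
walls. The wino potentials and $\xi_3-\xi_4$ are set to zero, and the Yukawa,
supergauge and strong sphaleron reactions are taken to be fast. All remaining
potentials are then proportional to $\xi$. In particular the potential of
left-handed baryon number is $\mu_{B_L}=c\,\xi$, with a constant $c$ fixed by
the particle spectrum. From now on $z$ is measured from the wall. Including
diffusion and the drift term, which is needed in the long tail in front of the
wall, one has
\be\label{diff}
\chi\,(\bar D\xi''+v_w\xi')=(\Gamma+\Gamma_0)\,\xi-S_h,\qquad
\xi(\pm\infty)=0 .
\ee
Here $\chi$ is the effective susceptibility, $\bar D$ the effective diffusion
constant, and $\Gamma_0(z)\geq0$ collects all other relaxation processes. With
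the weak sphaleron rate $\Gamma_{WS}$ and $g_*$ degrees of freedom, the
asymmetry is, in the normalization of \cite{sch},
\be\label{eta}
\eta_B=\frac{135\,\Gamma_{WS}}{2\pi^2g_*v_wT}\int_0^\infty dz\,\mu_{B_L}\,
e^{-\nu z},\qquad \nu=\frac{72\,\Gamma_{WS}}{7v_w}.
\ee

In case (II), suppose that the wall and the damping length are short compared
to the scales on which $\xi$ varies. The source is then $\cN\delta(z)$. Let
$\Gamma_b$ be the value of $\Gamma+\Gamma_0$ behind the wall; in front it
vanishes. Matching the two exponential solutions at $z=0$ gives
\be\label{etathin}
\eta_B=\frac{135\,\Gamma_{WS}\,c}{\pi^2g_*v_wT\,(\nu+v_w/\bar D)}\;
\frac{\cN}{\chi\,\big[v_w+(v_w^2+4\bar D\Gamma_b/\chi)^{1/2}\big]} .
\ee
With (\ref{thin}) this covers any ratio of wall thickness to damping length.

In case (I) we can make a statement which does not require knowing the widths.
The charginos drive $\xi$ towards the value $\xi_*=S_h/\Gamma$. It was observed
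at order $u^2$ in \cite{lcr} that the relaxation is resonant together with the
source. Because of the common measure in (\ref{source}), this can be turned
into an inequality to all orders. In (\ref{Z}) we drop the last line and use
$|d_2d_3|,\,|d_1d_4|\geq|y|$, where $y=\omega_+\omega_-$. This gives
\be
Z\geq\omega_-^2|A_L|^2+\omega_+^2|A_R|^2+Q,\qquad
Q=u^2\,(y^2+|\Delta|^2)+4u_1u_2\,y\re\Delta .
\ee
Minimizing $Q$ over $y$ we get a first estimate,
\be\label{Z1}
Z\geq Q\geq u^2\big[|\Delta|^2-\sin^22\beta\,(\re\Delta)^2\big]
\geq u^2|\Delta|^2\cos^22\beta .
\ee
For a second one we define
\be\label{Lambda}
\Lambda=\min\big\{|A_L|^2,\ |A_R|^2,\ u^2|\Delta|+2u_1u_2\re\Delta\big\}\geq0 .
\ee
Then $Q\geq2\Lambda y$. For $y\geq0$ this follows from
$y^2+|\Delta|^2\geq2y|\Delta|$, and for $y<0$ from $Q\geq0$. Therefore
\be\label{Z2}
Z\geq\Lambda\,(\omega_++\omega_-)^2=4\omega^2\Lambda .
\ee
We apply (\ref{Z2}) to the first term of $S_h$ and (\ref{Z1}) to the second,
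and obtain
\be\label{bound}
|\xi_*|\leq|\im(M_2\mu)|\left(\frac{u^2|\dot\beta|}{\Lambda}
+\frac{|\partial_t(u_1u_2)|}{|\Delta|^2\,|\cos2\beta|}\right).
\ee
Where $\tan\beta=1$ the second term of $S_h$ vanishes, and the second term in
(\ref{bound}) can be omitted. The right-hand side contains only the mass matrix
and its derivative. It has no resonance denominator and does not depend on the
widths or the temperature.

The coefficient of the first term cannot be lowered. Take $|M_2|=|\mu|=m$ and
$\varphi=\arg(M_2\mu)$, and let first $u$ and then the widths become small. All
three entries in (\ref{Lambda}) tend to $m^2u^2(1+\sin2\beta\cos\varphi)$. The
measure concentrates on the mass shell $y=m^2=|\Delta|$, where (\ref{Z2}) is an
equality. Thus
\be\label{res}
\xi_*\to-\frac{\dot\beta\,\sin\varphi}{1+\sin2\beta\cos\varphi}=-\dot\delta_L .
\ee
However large the resonant source becomes, it only pulls the chemical potential
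to the rate of change of the mixing phase in (\ref{disp}).

It remains to carry the bound through the diffusion equation. Let
$\Phi(z)=\min\{1,e^{-v_wz/\bar D}\}$ and
\be\label{Omega}
\Omega=|\im(M_2\mu)|\,\sup_z\frac1{\Phi}\left(\frac{u^2|\beta'|}{\Lambda}
+\frac{|(u_1u_2)'|}{|\Delta|^2\,|\cos2\beta|}\right),
\ee
so that $|S_h|\leq\Gamma v_w\Omega\Phi$. For a wall much thinner than
$\bar D/v_w$ the factor $\Phi$ is close to one where the fields vary. Since
$\bar D\Phi''+v_w\Phi'=-v_w\delta(z)$, the two functions
$\zeta=v_w\Omega\Phi\mp\xi$ obey
\be
\chi\,(\bar D\zeta''+v_w\zeta')\leq(\Gamma+\Gamma_0)\,\zeta .
\ee
On a maximal interval with $\zeta<0$ this says that $\zeta$ is a concave
function of $e^{-v_wz/\bar D}$. It also vanishes at both ends of the interval,
which is a contradiction. Hence $|\xi|\leq v_w\Omega\Phi$ everywhere, and
(\ref{eta}) gives for the chargino contribution
\be\label{etabound}
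|\eta_B|\leq\frac{135\,\Gamma_{WS}\,|c|\,\Omega}{2\pi^2g_*T\,(\nu+v_w/\bar D)}
\leq\frac{135\,|c|}{4\pi^2g_*}
\left(\frac{7\,\Gamma_{WS}\bar D}{72}\right)^{1/2}\frac{\Omega}{T}.
\ee
The last step uses $\nu+v_w/\bar D\geq2(\nu v_w/\bar D)^{1/2}$. At given
$\bar D$ the limit is independent of the chargino widths and of all relaxation
rates. For orientation, $\Gamma_{WS}=10^{-6}\,T$, $\bar D=100/T$ and $g_*=110$
give $|\eta_B|\leq10^{-4}\,|c|\,\Omega/T$. The observed asymmetry then requires
$|c|\,\Omega\gtrsim9\times10^{-7}\,T$, on or off the resonance.

\section{Summary}

For charginos with given thermal self-energies, unitarity and CPT reduce the
Kadanoff--Baym equations at first order in $v_w$ to the transport equation
(\ref{net}). It holds for any wall thickness, mixing and damping. The
quasi-classical dispersion relation is an average over four wave numbers, and
the antisymmetric source missing in \cite{sch} comes from their differences. We
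have given this source to all orders in the Higgs fields for thick walls, and
to all orders in gradients for weak mixing. Its resonance cannot raise the
asymmetry above (\ref{etabound}).

The self-energies are an input here, as in \cite{pvw,ning}. Their change inside
the wall and the corresponding vertex corrections are not included, and in a
gauge plasma these may modify the coefficients. The limit (\ref{etabound})
assumes in addition a thick wall, constant widths, CP violation in $M_2\mu$
only, and the diffusion model (\ref{diff}). A nonzero $\xi_3-\xi_4$ or
$\xi_1-\xi_2$ would contribute at the same order as the second term of $S_h$;
the rates needed to include them are contained in (\ref{local}). Neutralino
sources and a numerical solution of (\ref{net}) for strong mixing and
intermediate thickness are left for future work.

\end{document}
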